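\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\hk}{{\rm hooks}}
\newcommand{\F}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\centerline{\LARGE\bf Eighth-BPS Giants Beyond Gauss Graphs}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vskip .4cm
We give a closed formula for the operators of ${\cal N}=4$ super Yang-Mills theory that describe any fixed number of
radially separated ${1\over 8}$-BPS giant gravitons in AdS$_5$, with all three angular momenta arbitrary.
The operators are annihilated exactly by the one loop dilatation operator.
We prove that (1) their two point functions equal the overlaps of free bosons in a three dimensional oscillator,
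with an error that falls as the inverse of the dimension, both at large $N$ and at fixed $N$, and (2) they reduce
to Gauss graph operators near the ${1\over 2}$-BPS sector, while far from it they differ at order one.
We also compute large $N$ overlaps for giants that are not separated, and show that $k$ coincident giants carry the
exact ${1\over 8}$-BPS inner product of the $U(k)$ theory.

\newpage
\tableofcontents

\section{Introduction}\label{intro}

Under the AdS/CFT correspondence \cite{Mald}, operators of ${\cal N}=4$ super Yang-Mills theory with a dimension of
order $N$ describe giant graviton branes \cite{giants}.
Planar methods do not apply to these operators, and even their two point functions are hard to compute.
In the ${1\over 2}$-BPS sector the problem is solved by the Schur polynomials $\chi_R(Z)$ \cite{CJR}.
They are orthogonal, and the squared norm $f_R$ is the product of the factors $N-i+j$ of the boxes $(i,j)$ of $R$.
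A Young diagram with $q$ long rows describes $q$ giants expanded in AdS$_5$.

The ${1\over 8}$-BPS states built from the three complex scalars are counted by $N$ bosons in a three dimensional
harmonic oscillator, both in the gauge theory \cite{Ber,KMMR} and in the quantization of giant gravitons
\cite{quantize}.
A count does not determine an inner product.
The analog of the Schur polynomials would be a rule that assigns a BPS operator to each boson wave function, in such a
way that two point functions become overlaps.

De Mello Koch and Nkumane \cite{dMKN} found such a rule close to the ${1\over 2}$-BPS sector.
They used Gauss graph operators \cite{coset} made from $n$ $Z$s, $m$ $Y$s and $p$ $X$s, with $q=O(1)$ well separated
rows and $m+p\ll n$.
Each row becomes a particle, and traces of derivatives become oscillators.
These operators are BPS within the displaced corners approximation, and the condition $m+p\ll n$ forces all of the
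giants to move along nearly the same great circle of S$^5$.

Other approaches give exact BPS operators, but leave their inner product implicit.
Building on \cite{BPR}, Lewis-Brown and Ramgoolam \cite{LBR} gave an algorithm that produces an orthogonal
${1\over 4}$-BPS basis at finite $N$, one charge sector at a time.
Berenstein and Wang \cite{BW} generated the BPS operators by averaging coherent states over the gauge group, and
analyzed the saddle point that describes a single giant.
The overlap of two such states is a multi matrix version of the Harish-Chandra-Itzykson-Zuber (HCIZ) integral.
It is known in closed form for $U(2)$ \cite{HWW}.
Recently Wang \cite{Wang} reduced it to a Bessel integral for $U(3)$, and obtained its large $N$ geometry near a source
with one nonzero eigenvalue.
At large $N$ the general integral is a reduced principal chiral model \cite{AHKM}.
To our knowledge no formula for an orthonormal basis has been given, even asymptotically, for several giants moving in
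unrelated directions.
Our goal is to provide one.

Write $X_\alpha=(Z,Y,X)$ for the scalars of the $U(N)$ theory, and fix $q\le N$.
Let $\F$ be the Fock space of $q$ distinguishable particles in a three dimensional oscillator.
Its states are polynomials $\psi(x_1,\dots,x_q)$ in $x_i\in\mathbb{C}^3$, with $a_i^{\alpha\dagger}=x_i^\alpha$ and
$a_i^\alpha=\partial/\partial x_i^\alpha$.
The subspace in which particle $i$ has $R_i$ quanta is $\F_R$, and $R!=\prod_i R_i!$.
Following \cite{BW}, we turn a wave function into an operator by evaluating it on diagonal matrix elements and
averaging with the normalized Haar measure,
\be
\Phi\psi=\int_{U(N)} dU\,\psi(x_1,\dots,x_q)\Big|_{x_i^\alpha=(UX_\alpha U^\dagger)_{ii}}\label{Phi}
\ee
This map is far from preserving inner products.
The new ingredient is a factor $W_{ij}$, one for each pair $i<j$, which corrects it.
Put $E_{ij}=\sum_\alpha a_i^{\alpha\dagger}a_j^\alpha$ and define, on $\F_R$,
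\be
\rho_i=1+{R_i\over N},\qquad y_{ij}={E_{ji}E_{ij}\over (R_i+1)R_j},\qquad
W_{ij}=\beta_{ij}(y_{ij})-{E_{ij}\over R_i+1}\,{1\over\beta_{ij}(y_{ij})}\label{W}
\ee
where $\beta_{ij}$ is the positive function on $0\le y\le 1$ given by
\be
\beta_{ij}(y)^2={1\over 2}\left(b+\sqrt{b^2-4y\,\rho_j/\rho_i}\right),\qquad
b=1+{\rho_j\over\rho_i}-{1-y\over\rho_i}\label{beta}
\ee
The operator $y_{ij}$ is a two body Casimir.
When particles $i$ and $j$ are coupled to the $U(3)$ representation with rows $(R_i+R_j-k,k)$, it equals
\be
y_{ij}=\left(1-{k\over R_j}\right)\left(1-{k\over R_i+1}\right)\label{yk}
\ee
Classically it is the squared cosine of the angle between the complex lines in which the two giants orbit.
The operator that we assign to $\psi\in\F_R$ is
\be
O_\psi=\sqrt{f_R\over R!}\;\Phi\Big(\prod_{i<j}W_{ij}\,\psi\Big)\label{O}
\ee
and the assignment is extended linearly.
The product is taken in any fixed order, and each factor uses the row lengths of the state on which it acts.
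Every step commutes with $U(3)$, so $O_\psi$ and $\psi$ have the same charges.

We study (\ref{O}) when the rows have a length of order $L\to\infty$, in two regimes:
\be
{\rm (A)}\quad N=L,\qquad\qquad {\rm (B)}\quad N\ge q\ \ \hbox{fixed}
\ee
Regime (A) is the giant graviton scaling of \cite{dMKN}.
Regime (B), with $q=N$, involves all $N$ bosons.
For $\delta>0$ let $\cC_\delta$ be the set of diagrams with
\be
R_1\le L/\delta,\qquad R_i-R_{i+1}\ge\delta L\quad (i=1,\dots,q;\ R_{q+1}=0)\label{gap}
\ee
and let $\F_\delta$ be the sum of the $\F_R$ with $R\in\cC_\delta$.
Since the $R_i$ are distinct, symmetrization identifies $\F_\delta$ with a space of $q$ boson states.
We impose no condition on how the quanta are shared among $Z$, $Y$ and $X$.
Throughout, $L$ is large, and $C,\kappa,\eta$ are positive constants that depend only on $q$ and $\delta$, and on $N$ in
regime (B).
Our main result is that every $O_\psi$ is exactly BPS at one loop, and that
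\be
\big|\langle O_\phi|O_\psi\rangle-\langle\phi|\psi\rangle\big|\le {C\over L}\,\|\phi\|\,\|\psi\|
\qquad\hbox{for all }\phi,\psi\in\F_\delta\label{main}
\ee

In section \ref{count} we collect the exact properties of $\Phi$ and count the operators that (\ref{main}) covers.
The two point function of the $\Phi\psi$ is computed in section \ref{twopt}.
In section \ref{states} we prove (\ref{main}) and extend the oscillator dictionary of \cite{dMKN} to arbitrary charges.
Section \ref{gauss} recovers the Gauss graph operators and measures the departure from them.
In section \ref{stack} we drop the separation condition, working with coherent states.

\section{Counting}\label{count}

The facts about $\Phi$ in this section hold at every $N$.
They are known in substance \cite{BPR,LBR,BW}, and we derive them in the form that we need.

An operator is a gauge invariant polynomial in the $X_\alpha$.
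With its spacetime dependence removed, the free two point function $\langle O|O'\rangle$ is the inner product in which
$(\partial_\alpha)_{kl}=\partial/\partial (X_\alpha)_{lk}$ is adjoint to $(X_\alpha)_{lk}$.
The one loop dilatation operator is a positive multiple of
$\sum_{\alpha<\gamma}\Tr([X_\alpha,X_\gamma][\partial_\gamma,\partial_\alpha])$ \cite{BKS}.
As in \cite{dMKN}, we call an operator BPS if it is in the kernel.
The dilatation operator is a sum of squares, so this means that $O$ is annihilated by the entries of
$[\partial_\alpha,\partial_\gamma]$.
Equivalently, $O$ is orthogonal to the ideal generated by the entries of $[X_\alpha,X_\gamma]$.

Let $P_\lambda$ be the orthogonal projector onto the span of the restricted Schur polynomials \cite{restricted} with
Young diagram $\lambda$.
It acts on $\Tr(\sigma X_{\alpha_1}\otimes\cdots\otimes X_{\alpha_\Delta})$ by inserting the central idempotent
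$\pi_\lambda$ of $S_\Delta$.
On all polynomials it is the projector onto representation $\lambda$ of the left action $X_\alpha\to gX_\alpha$, and it
commutes with the gauge average.
For $\psi\in\F_R$, the integrand of (\ref{Phi}) at $U=1$ has weight $R$ under the left action.
Hence
\be
P_\lambda\Phi\psi=0\quad\hbox{unless}\quad \lambda_1+\dots+\lambda_k\ge R_1+\dots+R_k\ \hbox{ for all }k\label{dom}
\ee
In particular, only diagrams with at most $q$ rows appear in $\Phi\psi$.

Now take $\psi=e^{z\cdot x}$, with $z\cdot x=\sum_{i,\alpha}z_i^\alpha x_i^\alpha$.
Under the integral (\ref{Phi}) the $\partial_\alpha$ act as the commuting matrices
$U^\dagger{\rm diag}(z_1^\alpha,\dots,z_q^\alpha,0,\dots,0)U$.
Expanding in $z$, we learn that every $\Phi\psi$ is BPS, and that
\be
\Tr(\partial_{\alpha_1}\cdots\partial_{\alpha_k})\,\Phi\psi
=\Phi\Big(\sum_{i=1}^q a_i^{\alpha_1}\cdots a_i^{\alpha_k}\,\psi\Big)\label{inter}
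\ee
This proves that the operators (\ref{O}) are BPS.
The average can be dropped when $\Phi\psi$ is paired with a gauge invariant $O$.
The adjoint $\Phi^\dagger O$ is therefore the restriction of $O$ to
$X_\alpha={\rm diag}(x_1^\alpha,\dots,x_q^\alpha,0,\dots,0)$, and
\be
\langle\Phi e^{z\cdot x}|\Phi e^{w\cdot x}\rangle
=\int dU\exp\Big(\sum_{i,j=1}^q|U_{ij}|^2\,\bar z_i\cdot w_j\Big)\label{kernel}
\ee
If only $Z$ is excited this is the HCIZ integral, with the character expansion
$\sum_\lambda\chi_\lambda(\bar z)\chi_\lambda(w)/f_\lambda$ \cite{BW}.

The map $\Phi$ is a bijection from symmetric wave functions to BPS operators with at most $q$ rows.
It is injective because power sums generate the symmetric polynomials, so that $\Phi^\dagger$ is onto.
To see that it is surjective, let $O$ be BPS with at most $q$ rows.
We must show that $O$ is orthogonal to every invariant $F$ with $\Phi^\dagger F=0$.
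A theorem of Domokos and Vaccarino \cite{DV} states that an invariant of several $q\times q$ matrices which vanishes on
diagonal matrices lies in the ideal generated by the entries of their commutators.
After averaging over $U(q)$, the restriction of $F$ to $q\times q$ blocks is thus a sum of multi traces, each
containing a commutator \cite{Procesi}.
The same expression defines an invariant $F'$ of $N\times N$ matrices, which is orthogonal to $O$ because $O$ is BPS.
The difference $F-F'$ vanishes on $q\times q$ blocks, so it contains only diagrams with more than $q$ rows
\cite{Procesi}, and it too is orthogonal to $O$.

Thus the $q$ boson counting of \cite{dMKN} is exact for operators with at most $q$ rows.
At a dimension $\Delta$ proportional to $L$, the number of $q$ boson states is of order $L^{3q-1}$.
Only $O(\delta L^{3q-1})$ of them violate (\ref{gap}).
By (\ref{main}), the map $\psi\mapsto O_\psi$ is injective on $\F_\delta$.
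Our operators therefore account for a fraction $1-O(\delta)$ of the BPS operators of dimension $\Delta$ with at most
$q$ rows.
In regime (B) with $q=N$, this is a fraction $1-O(\delta)$ of all the BPS operators of that dimension.

\section{Two Point Functions}\label{twopt}

Let $\cN$ act on $\F_R$ as multiplication by $\sqrt{f_R/R!}$.
We will compute $G=\cN\Phi^\dagger\Phi\,\cN$, whose block from $\F_R$ to $\F_S$ is denoted by $G_{SR}$.

We start with some notation.
Let $M$ be a $q\times q$ matrix of nonnegative integers, with column sums $R_j$ and row sums $S_i$.
Given $R$, it is fixed by its off diagonal part $\nu$, and we write $\nu:R\to S$.
Put $|\nu|=\sum_{i\ne j}\nu_{ij}$ and $|S-R|=\sum_i|S_i-R_i|$, so that $|S-R|\le 2|\nu|$.
Also put $M!=\prod M_{ij}!$ and $U^M=\prod U_{ij}^{M_{ij}}$.
Define a map from $\F_R$ to $\F_S$ by the normal ordered product
\be
\Pi_\nu={1\over\sqrt{R!\,S!}}:\prod_{i,j}E_{ij}^{M_{ij}}:
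\ee
and set $\Pi_\nu=0$ if $\nu$ would need a negative $M_{jj}$.
The normal ordered product is a sum $\sum J'^\dagger J$ over flavor indices, where $J$ and $J'$ are products of
annihilation operators.
They obey $\sum J^\dagger J=R!$ on $\F_R$ and $\sum J'^\dagger J'=S!$ on $\F_S$.
Hence $\Pi_0=1$, and $\|\Pi_\nu\|\le 1$ by the Cauchy-Schwarz inequality.
Expanding the exponential in (\ref{kernel}) gives the exact formula
\be
G_{SR}=\sqrt{f_Rf_S}\sum_{\nu:R\to S}{1\over M!}\int dU\,|U^M|^2\;\Pi_\nu\label{Gexact}
\ee

Introduce a complex variable $v_{ij}$ for each $i\ne j$.
We call $\sigma_R(v)=\sum_\nu\sigma_{R,\nu}v^\nu$ a {\it symbol} if, for $R,S\in\cC_\delta$, it is holomorphic on the
polydisc $|v_{ij}|\le 1+\eta$ and obeys $|\sigma_R|\le C$ and $|\sigma_R-\sigma_S|\le C|S-R|/L$ there.
We say that an operator $A$ has the symbol $\sigma$ if, for every $\delta$ and all $R,S\in\cC_\delta$,
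\be
\Big\|A_{SR}-\sum_{\nu:R\to S}\sigma_{R,\nu}\Pi_\nu\Big\|\le {C\over L}\,e^{-\kappa|S-R|}\label{symbol}
\ee
Cauchy's estimate gives $|\sigma_{R,\nu}|\le C(1+\eta)^{-|\nu|}$.
The blocks of $A$ therefore decay exponentially in $|S-R|$, and the compression of $A$ to $\F_\delta$ is bounded
uniformly in $L$.

The main result of this section is that $G$ has the symbol $\prod_{i<j}1/d_{ij}$, where, with $c_i=\sqrt{\rho_i}$,
\be
d_{ij}=1+{\rho_j\over\rho_i}-{c_j\over c_i}(v_{ij}+v_{ji})-{1-v_{ij}v_{ji}\over\rho_i}\label{d}
\ee
To see that this is a symbol, write
\be
\rho_i\,d_{ij}=(c_ic_j-v_{ij})(c_ic_j-v_{ji})-(\rho_i-1)(\rho_j-1)\label{d2}
\ee
It follows that on the polydisc $|d_{ij}|$ is at least its value at $v_{ij}=v_{ji}=1+\eta$.
At $\eta=0$ that value is $(1-c_j/c_i)^2$, which (\ref{gap}) keeps away from zero.
So $|d_{ij}|\ge\kappa$ once $\eta$ is small.

We will now prove the result.
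The weights in (\ref{Gexact}) are generated by
\begin{align}
g_R(v)&={f_R\over R!}\int dU\prod_{j=1}^q\Big(|U_{jj}|^2+\sum_{i\le q,\,i\ne j}v_{ij}{c_i\over c_j}|U_{ij}|^2\Big)^{R_j}
=\sum_\nu g_{R,\nu}v^\nu\nonumber\\
g_{R,\nu}&={f_R\over M!}\prod_i c_i^{S_i-R_i}\int dU\,|U^M|^2\label{g}
\end{align}
The first step is to show that, uniformly on the polydisc and on $\cC_\delta$,
\be
g_R(v)=\prod_{i<j}{1\over d_{ij}}+O(1/L)\label{gasym}
\ee
We use Laplace's method for a complex phase (\cite{Horm}, Theorem 7.7.5).
If the real part of a smooth phase has a unique, nondegenerate maximum, and this is a critical point of the whole
phase, then the Gaussian approximation has a relative error $O(1/L)$, uniformly over compact sets of parameters.

Consider regime (A).
The upper left $q\times q$ block $T$ of $U$ has the density \cite{Forrester}
\be
\pi^{-q^2}\prod_{k=1}^q{(N-k)!\over (N-q-k)!}\;\det(1-TT^\dagger)^{N-2q},\qquad TT^\dagger<1\label{trunc}
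\ee
whose constant is $(N/\pi)^{q^2}(1+O(1/N))$.
Apart from this constant, the integrand is $e^{N\cS}\det(1-TT^\dagger)^{-2q}$, with
\be
\cS(T)=\log\det(1-TT^\dagger)+\sum_j(\rho_j-1)\log\Big(|T_{jj}|^2+\sum_{i\ne j}v_{ij}{c_i\over c_j}|T_{ij}|^2\Big)
\ee
Let $\rho$ and $t$ be the diagonal matrices with entries $\rho_i$ and $t_i=\sqrt{1-1/\rho_i}$.
On Hermitian matrices $0\le B<1$, the function $h(B)=\Tr(\rho B)+\log\det(1-B)$ is stationary at $B=t^2$, and its Hessian
is at most $-1$ in the Hilbert-Schmidt norm.
Thus $h(B)\le h(t^2)-{1\over 2}\|B-t^2\|^2$.
Averaging this over $B=TT^\dagger$ and $B=T^\dagger T$, we obtain
\be
\log\det(1-TT^\dagger)+\sum_{i,j}{\rho_i+\rho_j\over 2}|T_{ij}|^2\le h(t^2)-{1\over 4}\|TT^\dagger-t^2\|^2\label{key}
\ee
Combining it with the tangent line bound $(\rho_j-1)\log(s/t_j^2)\le\rho_j(s-t_j^2)$ gives
\be
{\rm Re}\,\cS(T)-\cS(t)\le-{1\over 4}\|TT^\dagger-t^2\|^2
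-\sum_{i\ne j}\Big[{(c_i-c_j)^2\over 2}-\eta\,c_ic_j\Big]|T_{ij}|^2\label{global}
\ee
The brackets are positive for small $\eta$.
The integrand does not depend on the phases of the rows of $T$, so we may set $T_{ii}=\sqrt{s_i}$ and replace
$d^2T_{ii}$ by $\pi\,ds_i$.
By (\ref{global}), $T=t$ is then the unique maximum of ${\rm Re}\,\cS$, and it is nondegenerate.
The region away from $t$ is exponentially suppressed.
This includes the boundary, since the modulus of the integrand is at most $Ce^{(N-2q){\rm Re}\,\cS}$.
Up to terms of third order in $T-t$,
\be
\cS=\sum_i\big[\log(1-s_i)+(\rho_i-1)\log s_i\big]-\sum_{i<j}Q_{ij}
\ee
where
\be
Q_{ij}=\rho_i\rho_j\big(|T_{ij}|^2+|T_{ji}|^2+2t_it_j\,{\rm Re}\,T_{ij}T_{ji}\big)
-c_ic_j\big(v_{ij}|T_{ij}|^2+v_{ji}|T_{ji}|^2\big)\label{Q}
\ee
In particular, $t$ is a critical point for every complex $v$.
Using (\ref{d2}), each pair contributes
\be
\int d^2T_{ij}\,d^2T_{ji}\,e^{-NQ_{ij}}={\pi^2\over N^2\rho_i^2\rho_j\,d_{ij}}\label{pair}
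\ee
Row $i$, together with its share of $f_R/R!$, contributes
\be
{(N+R_i-i)!\over (N-i)!\,R_i!}\;\pi\int_0^1ds\,s^{R_i}(1-s)^{N-2q}={\pi\over N}\,\rho_i^{2q-1-i}\big(1+O(1/N)\big)
\ee
When these factors are multiplied by $(N/\pi)^{q^2}$, all powers of $N$, $\pi$ and $\rho_i$ cancel.
What remains is (\ref{gasym}).

In regime (B) we integrate over the compact manifold $U(N)/(U(1)^q\times U(N-q))$.
Here $c_i/c_j=\sqrt{R_i/R_j}+O(1/L)$.
Set $R_i=0$ for $i>q$.
Using $\log s\le s-1$, and the unit length of the rows and columns of $U$, the modulus of the integrand in (\ref{g}) is
at most
\be
\exp\Big(-\sum_{i\ne j}^N\Big[{(\sqrt{R_i}-\sqrt{R_j})^2\over 2}-2\eta\sqrt{R_iR_j}\Big]|U_{ij}|^2\Big)
\ee
So the identity coset is the unique maximum, and it is nondegenerate.
Near it we use the coordinates $U_{ji}$ with $i\le q$ and $j>i$, in which the invariant measure has the density
$\prod_{i\le q}(N-i)!/\pi^{N-i}$ at the origin.
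The exponent has no linear term, and $|U_{ij}|^2=|U_{ji}|^2$ to second order.
The coefficient of $-|U_{ji}|^2$ is $R_i$ for $j>q$, and $R_id_{ij}(1+O(1/L))$ for $j\le q$.
Up to a factor $1+O(1/L)$, the integral is therefore $\prod_i(N-i)!\,R_i^{i-N}\prod_{i<j}d_{ij}^{-1}$, while
$f_R/R!=\prod_iR_i^{N-i}/(N-i)!$.
This proves (\ref{gasym}) in regime (B).

The second step is to pass from (\ref{gasym}) to (\ref{symbol}).
By Cauchy's estimate, $g_{R,\nu}$ differs from the corresponding coefficient of $\prod 1/d_{ij}$ by at most
$CL^{-1}(1+\eta)^{-|\nu|}$.
Comparing (\ref{Gexact}) with (\ref{g}),
\be
G_{SR}=\theta_{SR}\sum_{\nu:R\to S}g_{R,\nu}\Pi_\nu,\qquad \theta_{SR}=\sqrt{f_S\over f_R}\,\prod_ic_i^{R_i-S_i}
\ee
Each box added to or removed from row $i$ has the factor $N\rho_i\,e^{O(|S-R|/L)}$, and the total number of boxes is
unchanged.
Hence $\theta_{SR}=e^{O(|S-R|^2/L)}$.
For $|S-R|\le\epsilon L$ this gives $|\theta_{SR}-1|\le CL^{-1}|S-R|^2e^{C\epsilon|S-R|}$.
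If $\epsilon$ is a small enough constant, the decay of the sum over $\nu$ absorbs this growth, and (\ref{symbol}) follows.

For $|S-R|>\epsilon L$ we compare with the ${1\over 2}$-BPS sector.
The weights in (\ref{Gexact}) are positive and $\|\Pi_\nu\|\le 1$, so the character expansion of the HCIZ integral gives
\be
\|G_{SR}\|\le\sum_\lambda K_{\lambda R}K_{\lambda S}{\sqrt{f_Rf_S}\over f_\lambda}
\ee
The Kostka numbers $K_{\lambda R}$ vanish unless the inequalities in (\ref{dom}) hold.
Both they and the number of terms are bounded by a power of $L$.
A box added to row $i$ of $R$ has a factor of at least $N+R_i-i+1$, and a box removed has a smaller one.
Therefore
\be
{f_\lambda\over f_R}\ge\prod_{i}(N+R_i-i+1)^{\lambda_i-R_i}
=\prod_{k<q}\left({N+R_k-k+1\over N+R_{k+1}-k}\right)^{\sum_{i\le k}(\lambda_i-R_i)}\ge e^{\kappa|\lambda-R|}
\ee
The last step uses (\ref{gap}), and the fact that the exponents are nonnegative and sum to at least $|\lambda-R|/2$.
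The same holds for $S$, so $\|G_{SR}\|\le L^Ce^{-\kappa|S-R|/2}$.
Since $|S-R|>\epsilon L$, each of the two terms on the left of (\ref{symbol}) now obeys the required bound separately,
with a smaller $\kappa$.
This completes the proof.

As a check, for $q=2$ the constant term of (\ref{g}) is an elementary integral, equal to
$(N-1+R_1)/(N-1+R_1+R_2)$.
It agrees with $1/d_{12}$ at $v=0$, up to $O(1/L)$, in both regimes.

\section{Matching States to Operators}\label{states}

It is useful to begin with the ${1\over 2}$-BPS wave function $\psi=x^R/\sqrt{R!}$, where $x^R=\prod_i(x_i^1)^{R_i}$.
Here $y_{ij}=1$ and $\beta_{ij}=1$, and the second term of $W_{ij}$ acts on $x^R/R!$ by moving one box from row $j$ to
row $i$.
The character expansion gives $\Phi(x^R/R!)=\sum_\lambda K_{\lambda R}\,\chi_\lambda(Z)/f_\lambda$.
The raising operator form of the Jacobi-Trudi identity \cite{Mac} then shows that $O_\psi=\chi_R(Z)/\sqrt{f_R}$ exactly.
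Thus (\ref{O}) is a deformation of the Jacobi-Trudi formula, governed by the angles between the orbits.

For general $\psi\in\F_\delta$ we make two claims.
The first is (\ref{main}).
The second is that, for each fixed $k$,
\be
\big\|\Tr(\partial_{\alpha_1}\cdots\partial_{\alpha_k})\,O_\psi-O_{{\cal A}\psi}\big\|\le C_kL^{k/2-1}\|\psi\|\label{dict}
\ee
where, on $\F_R$,
\be
{\cal A}=\sum_{i=1}^q\left({N+R_i\over R_i}\right)^{k/2}a_i^{\alpha_1}\cdots a_i^{\alpha_k}
\ee
Since ${\cal A}$ is of order $L^{k/2}$, the error is of relative order $1/L$.
This is the dictionary found in \cite{dMKN} for $m+p\ll n$.
Taking adjoints, we also obtain the extremal correlators
$\langle O_\psi|\Tr(X_{\alpha_1}\cdots X_{\alpha_k})O_\phi\rangle=\langle\psi|{\cal A}^\dagger\phi\rangle+O(L^{k/2-1})$
for unit vectors $\phi,\psi\in\F_\delta$.

To prove (\ref{main}) we need to multiply symbols.
Define $u_{ij}=E_{ij}/\sqrt{(R_i+1)R_j}$ on $\F_R$, so that $u_{ij}^\dagger=u_{ji}$ and $y_{ij}=u_{ji}u_{ij}$.
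Let $e_{ij}$ be the matrix units, and write $\Pi[M]$ for $\Pi_\nu$.
The annihilation operators in $\Pi[M]$ empty the state.
Multiplying by $E_{ij}$ therefore just turns one creation operator of particle $j$ into one of particle $i$, and
\be
u_{ij}\,\Pi[M]=\sum_{l=1}^q{M_{jl}\over S_j}\,\Pi[M-e_{jl}+e_{il}]
\ee
This is a convex combination, in which the term $l=j$ has a weight of at least $1-|\nu|/S_j$.
In particular $u_{ij}=\Pi_{e_{ij}}$ has norm at most one, and
\be
\|u_{ij}\Pi_\nu-\Pi_{\nu+e_{ij}}\|\le {2|\nu|\over S_j},\qquad
\|y_{ij}^{\,l}\,\Pi_\nu-\Pi_{\nu+l(e_{ij}+e_{ji})}\|\le {Cl(|\nu|+l)\over L}\label{mult}
\ee
The second bound follows by iterating the first, for $S\in\cC_\delta$.

Suppose that $A$ has the symbol $\sigma$, and that $\varphi_R(v_{ij}v_{ji})$ is a symbol.
The errors in (\ref{mult}) grow polynomially, while Taylor coefficients of symbols decay exponentially.
Evaluating a coefficient at $S$ instead of $R$ costs a factor $|S-R|/L\le 2|\nu|/L$, which is harmless for the same
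reason.
Summing over $\nu$ and $l$, we conclude that $u_{ij}A$ has the symbol $v_{ij}\sigma$, and that $\varphi(y_{ij})A$ has the
symbol $\varphi(v_{ij}v_{ji})\sigma$.
Since $\Pi[M]^\dagger=\Pi[M^T]$, the same rules hold for multiplication on the right.

These rules apply to $\varphi=\beta_{ij}^{\pm 1}$.
Indeed, for $y=v^2$ the discriminant in (\ref{beta}) is the product of the values of $d_{ij}$ at $v_{ij}=v_{ji}=\pm v$.
It does not vanish for $|y|\le(1+\eta)^2$, so $\beta_{ij}^2$ is holomorphic on this disc.
It solves
\be
\beta_{ij}^4-b\,\beta_{ij}^2+y\,\rho_j/\rho_i=0\label{quad}
\ee
and so could vanish only at $y=0$, where it equals $b>0$.
The bounds are uniform because $\beta_{ij}$ depends smoothly on $\rho_j/\rho_i$ and $1/\rho_i$.
These parameters range over a compact set, and change by $O(1/L)$ when a box is added or removed.

Now write $O_\psi=\Phi\,\cN\,\hat W\psi$, where $\hat W=\prod_{i<j}\hat W_{ij}$ and
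\be
\hat W_{ij}=\cN^{-1}W_{ij}\,\cN=\beta_{ij}(y_{ij})-\sqrt{N+R_j-j\over N+R_i-i+1}\;u_{ij}\,\beta_{ij}(y_{ij})^{-1}
\ee
The square root is $c_j/c_i+O(1/L)$.
The operator $\hat W$ changes each row length by at most $q$, so it maps $\F_\delta$ into $\F_{\delta/2}$.
By (\ref{quad}) with $y=v_{ij}v_{ji}$, the symbols of $\hat W_{ij}^\dagger$ and $\hat W_{ij}$ multiply to
\be
\Big(\beta_{ij}-{c_j\over c_i}{v_{ji}\over\beta_{ij}}\Big)\Big(\beta_{ij}-{c_j\over c_i}{v_{ij}\over\beta_{ij}}\Big)
=b-{c_j\over c_i}(v_{ij}+v_{ji})=d_{ij}
\ee
This factorization is the reason for the choice (\ref{beta}).
Together with the result of section \ref{twopt}, it shows that $\hat W^\dagger G\hat W$ has the symbol $1$.
The blocks of ${\cal E}=\hat W^\dagger G\hat W-1$ on $\F_\delta$ are thus bounded by $CL^{-1}e^{-\kappa|S-R|}$.
The sum of these bounds over $R$, or over $S$, is $O(1/L)$.
By Schur's test $\|{\cal E}\|\le C/L$, which is (\ref{main}).
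If exact orthonormality is wanted, one can replace $\psi$ by the convergent series $(1+{\cal E})^{-1/2}\psi$.
This moves each normalized operator by $O(1/L)$.

Next we prove (\ref{dict}).
By (\ref{inter}), the trace acts on $\hat W\psi$ as $\cN^{-1}\sum_ia_i^{\alpha_1}\cdots a_i^{\alpha_k}\cN$.
Removing a box from row $i$ divides $f_R/R!$ by $(N+R_i-i)/R_i$, so this operator is ${\cal A}+O(L^{k/2-1})$.
From $[a_i^\alpha,E_{jl}]=\delta_{ij}a_l^\alpha$ and $\|a_i^\alpha\|=O(L^{1/2})$ we get
$[a_i^\alpha,u_{jl}]=O(L^{-1/2})$.
The commutator of $a_i^\alpha$ with the $s$th power of $y_{jl}$ is then $O(sL^{-1/2})$.
Summing the Taylor series of $\beta^{\pm 1}$, whose coefficients vary slowly with $R$, gives
$[{\cal A},\hat W]=O(L^{k/2-1})$.
Finally, $\Phi\,\cN$ is bounded on $\F_{\delta/2}$ because $G$ has a symbol.
This proves (\ref{dict}).

\section{Comparing with Gauss Graphs}\label{gauss}

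Let $\psi\in\F_R$, with $R\in\cC_\delta$, be the normalized state in which particle $i$ has $r_i$, $m_i$ and $p_i$ quanta
of type $Z$, $Y$ and $X$.
The totals are $n$, $m$ and $p$, and we assume that $m+p\le\delta L/2$.
The BPS Gauss graph operator $O^{\vec m,\vec p}_{R,r}$ associated with this state in \cite{dMKN} has its $Z$ boxes on the
left of each row, followed by its $Y$ boxes and then its $X$ boxes.
In other words it is the unit vector along
\be
\Tr\big(\Theta\;Z^{\otimes n}\otimes Y^{\otimes m}\otimes X^{\otimes p}\big),\qquad
\Theta=\pi_R\,\pi_{r+\vec m}\,\pi_r\label{GG}
\ee
where the idempotents belong to $S_{n+m+p}\supset S_{n+m}\supset S_n$.
We will show that
\be
\big\|O_\psi-O^{\vec m,\vec p}_{R,r}\big\|^2\le C\,{m+p\over L}\label{near}
\ee
so that the correspondence of \cite{dMKN} is the limit $m+p\ll L$ of ours.
A Gauss graph operator has a definite Young diagram.
In contrast, we will show that for an arbitrary unit vector $\psi\in\F_R$
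\be
\|P_R\,O_\psi\|^2=\Big\langle\psi\Big|\prod_{i<j}\beta_{ij}(y_{ij})^2\,{R_i-R_j\over R_i-R_j\,y_{ij}}\Big|\psi\Big\rangle
+o(1)\label{purity}
\ee
uniformly in $\psi$ and in $R\in\cC_\delta$.
For example, take one giant made from $Z$ and a second made from $Y$.
Then $\langle y_{12}\rangle=1/(R_1+1)\to 0$, and
\be
\|P_R\,O_\psi\|^2=1-{R_2(N+R_2)\over R_1(N+R_1)}+o(1)
\ee
For $R=(2N,N)$, one third of the squared norm lies on other Young diagrams.
No combination of restricted Schur polynomials with diagram $R$ approximates this operator.

Both proofs start from (\ref{dom}).
Any term of $\prod W_{ij}$ that contains an $E_{ij}$ moves boxes upwards, and is then annihilated by $P_R\Phi$.
Hence
\be
P_R\,O_\psi=P_R\,\Phi\,\cN\prod_{i<j}\beta_{ij}(y_{ij})\,\psi\label{lead}
\ee

We first prove (\ref{near}).
Only $k\le m+p$ can occur in (\ref{yk}), and $\beta_{ij}(1)=1$.
The product in (\ref{lead}) therefore acts on $\psi$ as $1+O((m+p)/L)$.
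By Wick's theorem, the squared norm of (\ref{GG}) is
\be
n!\,m!\,p!\;\Tr\,\Theta={(n!\,m!\,p!)^2f_R\over\hk_R\,\hk_r\prod_im_i!\,p_i!}
\ee
To pair (\ref{GG}) with $\Phi\psi$ we restrict it to diagonal matrices.
The monomial in $\psi$ comes from $n!\,m!\,p!/\prod_ir_i!\,m_i!\,p_i!$ basis vectors $w$ of
$(\mathbb{C}^N)^{\otimes(n+m+p)}$, and these all have the same $\|\Theta w\|$.
This gives
\be
\langle O^{\vec m,\vec p}_{R,r}|\Phi\,\cN\psi\rangle=\sqrt{\hk_R\,\hk_r\over R!\;r!}\;\|\Theta w\|^2\label{ov}
\ee
The first $n$ slots of $\pi_rw$ hold a highest weight vector of weight $r$, with squared norm $r!/\hk_r$.
Adjoin the other slots one at a time.
A highest weight vector of weight $\mu$, tensored with the $j$th basis vector, has components only in the
representations obtained by adding a box to a row $i\le j$.
The sum of the transpositions of the new slot with the earlier slots has the eigenvalue $\mu_i+1-i$ on the $i$th
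component.
Its expectation value is $\mu_j$.
Since the rows of $\mu$ differ by at least $\delta L/2$, the components with $i<j$ have a total probability of at most
$2q/(\delta L)$.
The component $i=j$ is again a highest weight vector, so we can iterate.
The projector onto the resulting chain of diagrams is bounded above by $\Theta$, and so
\be
\|\Theta w\|^2\ge{r!\over\hk_r}\Big(1-{2q\over\delta L}\Big)^{m+p}
\ee
The logarithm of
\be
{\hk_R\over R!}=\prod_{i<j}{R_i+j-i\over R_i-R_j+j-i}\label{hooks}
\ee
changes by $O(1/L)$ for each box removed.
Thus (\ref{ov}), and with it the real part of $\langle O^{\vec m,\vec p}_{R,r}|O_\psi\rangle$, is at least $1-C(m+p)/L$.
Since $\|O_\psi\|^2=1+O(1/L)$, this proves (\ref{near}) for $m+p\ge 1$.
The case $m+p=0$ was settled in section \ref{states}.

Now we prove (\ref{purity}).
Inserting $P_R$ in (\ref{kernel}) replaces $U^{\otimes\Delta}$ by $\pi_RU^{\otimes\Delta}$ in the term of degree $\Delta$.
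In (\ref{Gexact}), it therefore replaces $U^M$ by its projection onto the matrix elements of representation $R$.
When the row and column sums of $M$ both equal $R$, the only matrix element available is the highest weight one,
\be
\Xi(U)=\prod_{k=1}^q\big(\det{}_kU\big)^{R_k-R_{k+1}}=\sum_M\gamma_MU^M
\ee
where $\det_k$ is the leading $k\times k$ minor.
Its squared Haar norm is $\hk_R/f_R$.
On matrix elements of $R$, the Haar inner product is $1/f_R$ times the Fock inner product, in which $\|U^M\|^2=M!$.
Indeed, the two are proportional by Schur's lemma, and the constant is read off from $\chi_R$.
It follows that the $RR$ block of $\cN\Phi^\dagger P_R\Phi\,\cN$ is
\be
\sum_{\nu:R\to R}\omega_\nu\Pi_\nu,\qquad \omega_\nu={M!\,\gamma_M^2\over\hk_R},\qquad\sum_\nu\omega_\nu=1\label{omega}
\ee
By compactness, it is enough to consider sequences with $R_i/L\to\ell_i$.
For an off diagonal matrix $\zeta$, the polynomial $\Xi(1+\zeta/\sqrt L)$ tends locally uniformly to
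$\exp(-\sum_{i<j}\ell_j\zeta_{ij}\zeta_{ji})$.
This fixes the limit of $\gamma_ML^{-|\nu|/2}$.
Using (\ref{hooks}) and $M!/R!\sim\prod_{i\ne j}\nu_{ij}!\,R_j^{-\nu_{ij}}$, we find that $\omega_\nu\to 0$ unless $\nu$ is
symmetric, in which case
\be
\omega_\nu\to\prod_{i<j}\Big(1-{\ell_j\over\ell_i}\Big)\Big({\ell_j\over\ell_i}\Big)^{\nu_{ij}}
\ee
These limits also sum to one, so the convergence holds in the $\ell^1$ norm.
By (\ref{mult}), the operator (\ref{omega}) is then $\prod_{i<j}(R_i-R_j)/(R_i-R_jy_{ij})+o(1)$.
The product rule for symbols lets us reorder functions of the different $y_{ij}$ at a cost of $O(1/L)$.
Substituting into (\ref{lead}) gives (\ref{purity}).

\section{Coincident Giants}\label{stack}

Condition (\ref{gap}) keeps the giants at different radii.
We now allow any positions outside the center of AdS$_5$, and take $N\to\infty$.
Fix points $z_1,\dots,z_q\in\mathbb{C}^3$ with $\rho_i=|z_i|^2>1$.
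Group equal points into stacks, with $k_I$ giants at the point $z_I$.
To probe the neighborhood of this configuration, put $w_i=z_i+\xi_i/\sqrt N$ and define
\be
|\xi\rangle=\prod_i{\sqrt{{\cal K}(\rho_i)}\over{\cal K}(\bar z_i\cdot w_i)}\;\Phi\,e^{\sqrt N\,w\cdot x},\qquad
{\cal K}(s)=\sqrt{2\pi N}\,s\,e^{N(s-1-\log s)}
\ee
Here ${\cal K}$ is the large $N$ overlap for a single giant \cite{BW}.
We will show that, uniformly for bounded $\xi$ and $\xi'$,
\be
\langle\xi|\xi'\rangle={\cal Z}\left[\prod_I\int_{U(k_I)}dV\exp\Big(\sum_{i,j\in I}|V_{ij}|^2\,
{\sf g}_I(\bar\xi_i,\xi'_j)\Big)+O(N^{-1/2})\right]\label{Uk}
\ee
where
\begin{align}
{\cal Z}&=\prod_i\rho_i^{q-1}\prod_{i<j,\ z_i\ne z_j}{1\over D_{ij}}\;\prod_I{N^{k_I(k_I-1)/2}\over\prod_{l<k_I}l!}\\
D_{ij}&=|z_i-z_j|^2-1+{|\bar z_i\cdot z_j|^2\over|z_i|^2|z_j|^2}\label{D}\\
{\sf g}_I(\bar\xi,\xi')&=\Big(1-{1\over\rho_I}\Big)\bar\xi\cdot\xi'+{(\bar\xi\cdot z_I)(\bar z_I\cdot\xi')\over\rho_I^2}
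\end{align}
The constant in the error term depends on the $z_i$.
The positive form ${\sf g}_I$ is the metric with K\"ahler potential $|z|^2-\log|z|^2$.
In a frame that is orthonormal for it, each integral in (\ref{Uk}) is the exact kernel (\ref{kernel}) with $N=q=k_I$.
Taylor coefficients in $\bar\xi$ and $\xi'$ converge as well.
A stack of $k$ giants therefore reproduces every ${1\over 8}$-BPS two point function of the scalars of the $U(k)$ theory.
That a $U(k)$ theory should emerge on the stack was proposed in \cite{BBFH}, and (\ref{Uk}) establishes this for the BPS
inner product.

To prove (\ref{Uk}), insert (\ref{trunc}) into (\ref{kernel}).
At $\xi=\xi'=0$ the phase is $\cS=\log\det(1-TT^\dagger)+\sum\bar z_i\cdot z_j|T_{ij}|^2$.
Since $2\,{\rm Re}\,\bar z_i\cdot z_j=\rho_i+\rho_j-|z_i-z_j|^2$, the inequality (\ref{key}) gives
\be
{\rm Re}\,\cS\le h(t^2)-{1\over 4}\|TT^\dagger-t^2\|^2-{1\over 2}\sum_{i,j}|z_i-z_j|^2|T_{ij}|^2\label{global2}
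\ee
The maximum $h(t^2)=\sum_i(\rho_i-1-\log\rho_i)$ is attained exactly at $T=tV$ with $V\in\prod_IU(k_I)$, and it is
nondegenerate in the transverse directions.
Near this manifold write
\be
T=\Big(\sqrt{t^2+H/\sqrt N}+\tau/\sqrt N\Big)V
\ee
where $H$ is Hermitian and block diagonal, and $\tau$ has vanishing diagonal blocks.
The phase $\cS$ does not depend on $V$.
Let $\Lambda$ and $\Lambda'$ be the diagonal matrices with entries $\bar\xi_i\cdot z_i$ and $\bar z_i\cdot\xi'_i$.
The full exponent, minus $Nh(t^2)$, is
\begin{align}
&-{1\over 2}\Tr(\rho^2H^2)-\sum_{i<j,\ z_i\ne z_j}Q_{ij}(\tau)+\sqrt N\,\Tr\,t^2(\Lambda+\Lambda')\nonumber\\
&\qquad+\Tr\,H(\Lambda+V\Lambda'V^\dagger)+\sum_{i,j}t_i^2|V_{ij}|^2\,\bar\xi_i\cdot\xi'_j\label{expo}
\end{align}
with a remainder $O\big((1+\|H\|+\|\tau\|)^3/\sqrt N\big)$.
Here $Q_{ij}$ is (\ref{Q}) with $c_ic_jv_{ij}=\bar z_i\cdot z_j$.
The terms that involve $\xi$ or $\xi'$ differ from $\sqrt N\,\Tr\,t^2(\Lambda+\Lambda')$ by at most a constant times
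$1+\sqrt N\,{\rm dist}$, where ${\rm dist}$ is the distance from $T$ to the manifold of maxima.
Together with (\ref{global2}), this bounds the integrand by a fixed Gaussian in $H$ and $\tau$, and makes the region
away from the maxima exponentially small.
Dropping the remainder thus produces the error stated in (\ref{Uk}).

The integral over $H$ yields $\exp\big({1\over 2}\Tr\,\rho^{-2}(\Lambda+V\Lambda'V^\dagger)^2\big)$.
Its cross term combines with the last term of (\ref{expo}) to give ${\sf g}_I$.
The terms with only $\Lambda$ or only $\Lambda'$ cancel against the normalization of the states, because
\be
\log{{\cal K}(\rho_i+s/\sqrt N)\over{\cal K}(\rho_i)}=\sqrt N\,t_i^2s+{s^2\over 2\rho_i^2}+O(N^{-1/2})
\ee
It remains to collect the constants, assigning one factor $N/\pi$ from (\ref{trunc}) to each entry of $T$.
By (\ref{d2}) and (\ref{pair}), a pair in different stacks gives $1/(\rho_i\rho_jD_{ij})$.
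For a $k\times k$ block written as $\sqrt B\,V$, Lebesgue measure is $\pi^{k(k+1)/2}\,dB\,dV/\prod_{l<k}l!$, as one checks
by integrating $e^{-\Tr B}$.
A stack of size $k$ then gives $(2\pi)^{k/2}N^{k^2/2}\rho_I^{-k^2}/\prod_{l<k}l!$.
Finally, $\det(1-t^2)^{-2q}=\prod_i\rho_i^{2q}$.
The product of these factors with $e^{Nh(t^2)}$ is ${\cal Z}\prod_i{\cal K}(\rho_i)$, which proves (\ref{Uk}).

\section{Outlook}\label{outlook}

We have extended the correspondence between BPS operators and oscillator wave functions from small deformations of
${1\over 2}$-BPS giants to arbitrary ${1\over 8}$-BPS charges, and from large $N$ to any fixed $N$ at large dimension.
The inner product on the gauge averaged states factorizes into two body terms, and each term can be split into a
raising and a lowering factor.
The price of leaving the ${1\over 2}$-BPS sector is that the energies of the bosons are no longer the row lengths of a
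single Young diagram.

Our results have definite limits.
The BPS property refers to the one loop dilatation operator.
Orthonormality of (\ref{O}) is asymptotic, and our constants are not uniform in $q$ or as $\delta\to 0$.
For rows of nearly equal length we have overlaps but no basis.
By (\ref{Uk}), the overlaps near a stack of $k$ giants contain those of the $U(k)$ theory at all finite charges, so this
part of the problem does not simplify at large $N$.
Reaching $q\sim N\to\infty$ would allow a comparison with backreacted geometries, and with the eigenvalue repulsion
$\prod|z_i-z_j|^2$ of \cite{Ber,HWW}, which (\ref{D}) approaches at large radius.

It would also be interesting to treat giants expanded in S$^5$, for which one expects $|z_i|<1$.
We have not derived (\ref{D}) in that range.
We observe, however, that $D_{ij}\le 0$ there precisely when the three spheres cut out of the unit S$^5$ by the planes
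$\bar z_i\cdot x=|z_i|^2$ intersect.
This suggests that a description by independent particles ends where the branes can join to form the more general
holomorphic surfaces of \cite{Mikh}.

\begin{thebibliography}{99}

\bibitem{Mald} J.~M.~Maldacena, hep-th/9711200.

\bibitem{giants} J.~McGreevy, L.~Susskind and N.~Toumbas, hep-th/0003075;
M.~T.~Grisaru, R.~C.~Myers and O.~Tafjord, hep-th/0008015;
A.~Hashimoto, S.~Hirano and N.~Itzhaki, hep-th/0008016.

\bibitem{CJR} S.~Corley, A.~Jevicki and S.~Ramgoolam, ``Exact correlators of giant gravitons from dual N=4 SYM
theory,'' hep-th/0111222.

\bibitem{Ber} D.~Berenstein, ``Large N BPS states and emergent quantum gravity,'' hep-th/0507203.

\bibitem{KMMR} J.~Kinney, J.~M.~Maldacena, S.~Minwalla and S.~Raju, hep-th/0510251.

\bibitem{quantize} C.~E.~Beasley, hep-th/0207125;
I.~Biswas, D.~Gaiotto, S.~Lahiri and S.~Minwalla, hep-th/0606087;
G.~Mandal and N.~V.~Suryanarayana, hep-th/0606088.

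\bibitem{dMKN} R.~de Mello Koch and L.~Nkumane, ``From Gauss graphs to giants,'' arXiv preprint, October 2017.

\bibitem{coset} R.~de Mello Koch and S.~Ramgoolam, ``A double coset ansatz for integrability in AdS/CFT,''
arXiv:1204.2153.

\bibitem{BPR} T.~W.~Brown, ``Cut-and-join operators and N=4 super Yang-Mills,'' arXiv:1002.2099;
J.~Pasukonis and S.~Ramgoolam, ``From counting to construction of BPS states in N=4 SYM,'' arXiv:1010.1683.

\bibitem{LBR} C.~Lewis-Brown and S.~Ramgoolam, ``Quarter-BPS states, multi-symmetric functions and set partitions,''
arXiv:2007.01734.

\bibitem{BW} D.~Berenstein and S.~Wang, ``BPS coherent states and localization,'' arXiv:2203.15820.

\bibitem{HWW} A.~Holguin, S.~Wang and Z.-Y.~Wang, ``Multi-matrix correlators and localization,'' arXiv:2307.03235.

\bibitem{Wang} S.~Wang, ``Unistochastic reduction of multi-matrix coherent-state kernels,'' arXiv:2609.24483.

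\bibitem{AHKM} P.~Anempodistov, A.~Holguin, V.~Kazakov and H.~Murali, ``(Un)solvable matrix models for BPS
correlators,'' arXiv:2508.20094.

\bibitem{BKS} N.~Beisert, C.~Kristjansen and M.~Staudacher, hep-th/0303060.

\bibitem{restricted} R.~Bhattacharyya, S.~Collins and R.~de Mello Koch, ``Exact multi-matrix correlators,''
arXiv:0801.2061.

\bibitem{DV} M.~Domokos, ``Multisymmetric syzygies,'' math/0602303;
F.~Vaccarino, ``Linear representations, symmetric products and the commuting scheme,'' math/0602660.
See also C.~Procesi, ``Invariants of commuting matrices,'' arXiv:1501.05190, Theorem 1.

\bibitem{Procesi} C.~Procesi, ``The invariant theory of $n\times n$ matrices,'' Adv.\ Math.\ {\bf 19} (1976) 306.

\bibitem{Horm} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Forrester} P.~J.~Forrester, {\it Log-Gases and Random Matrices}, Princeton University Press, 2010, chapter 3.

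\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd edition, Oxford University Press,
1995, section I.3.

\bibitem{BBFH} V.~Balasubramanian, D.~Berenstein, B.~Feng and M.-x.~Huang, ``D-branes in Yang-Mills theory and emergent
gauge symmetry,'' hep-th/0411205.

\bibitem{Mikh} A.~Mikhailov, ``Giant gravitons from holomorphic surfaces,'' hep-th/0010206.

\end{thebibliography}

\end{document}
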